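\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb,hyperref}

\let\le\leqslant
\let\ge\geqslant
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\bf Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A note on the irrationality measure of $\zeta_2(5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using Hankel determinants of Volkenborn integrals, we construct polynomials that are $2$-adically small near the $2$-adic zeta value $\zeta_2(5)$ and do not vanish simultaneously at any rational point.
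They give the effective estimate $\mu(\zeta_2(5))\le 4.2938\dots$ for the irrationality measure.
The earlier bounds are $20.342\dots$, due to Lai, Sprang and Zudilin, and about $19.74$, due to Calegari, Dimitrov and Tang.
The same construction shows that $\mu(\zeta_2(7))\le 17.048\dots$\,.
\end{abstract}

\section{Introduction}

The first $p$-adic counterparts of Ap\'ery's theorem \cite{Ape1979} on $\zeta(3)$ are due to Calegari \cite{Cal2005}, who proved that $\zeta_2(3)$ and $\zeta_3(3)$ are irrational; see also Beukers \cite{Beu2008}.
The next $2$-adic value, $\zeta_2(5)$, was shown to be irrational by Calegari, Dimitrov and Tang through their arithmetic holonomy bounds.
Lai, Sprang and Zudilin \cite{LSZ2025} then found Ap\'ery-like rational approximations to this number and bounded its irrationality measure by
\[
\mu(\zeta_2(5))\le\frac{16\log2}{8\log2-5}=20.342\dotsc.
\]
The quantitative holonomy bounds in \cite[Sect.~5]{CDT2025} give a slightly smaller exponent, about $19.74$, which is the best one known to us.
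The expected value is~$2$.

A new tool came with Fauzan's proof \cite{Fau2026} of the irrationality of $\zeta(5)$.
There the linear forms are assembled into a large Hankel determinant, whose denominator is much smaller than its entries suggest; for earlier uses of determinants see Zudilin \cite{Zud2017} and Brown \cite{Bro2026}.
With this method Kilani \cite{Kil2026} proved that $\zeta_2(7)$ is irrational, Lai \cite{Lai2026} proved the linear independence of $1$, $\zeta(3)$ and $\zeta(4)$, and Davidson and Raja \cite{DR2026} lowered the bound for $\mu(\zeta(3))$.

The purpose of this note is to apply the determinant method to a generalisation of the rational functions of \cite{LSZ2025}.
Our determinants are polynomials in a variable $X$ that stands for $\zeta_2(5)$.
We normalise them so that their coefficients are governed by the energy of an almost neutral system of point charges.
In $\CC$ the opposite charges can screen each other, and the coefficients have negligible growth.
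In $\CC_2$ they are kept apart, near the even and near the odd integers, and this makes the polynomials small around $\zeta_2(5)$.
An irrationality measure also requires non-vanishing at every rational point and at every scale.
Positivity is not available $2$-adically, and we use a difference equation instead.

Several ingredients come from the works just cited.
The grouping of poles into residue classes, with a rank bound for each class, follows \cite{Fau2026} and \cite[Sect.~4]{Lai2026}.
Factorial blocks of unequal lengths, and a bound for all coefficients by one (Archimedean) energy inequality, are used in \cite{DR2026}.
The symmetry argument in Lemma~\ref{lem:large} is of the kind used by Litsey \cite{Lit2026}; see \cite[Sect.~7.1]{DR2026}.
The final optimisation has the same shape as in \cite[Sect.~2]{CDT2025}.

Our result is the following.

\begin{theorem}\label{main}
We have
\[
\mu(\zeta_2(5))\le\frac{38}{60-\sqrt{14508/(8\log2)}}=4.2938\dots
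\]
and
\[
\mu(\zeta_2(7))\le\frac{38}{60-\sqrt{18507/(8\log2)}}=17.048\dotsc.
\]
Both bounds are effective. In particular,
\[
\Big|\zeta_2(5)-\frac AB\Big|_2>\frac1{\max\{|A|,B\}^{4.3}}
\]
for all $(A,B)\in\Z\times\Z_{>0}$ with $\max\{|A|,B\}$ larger than an effectively computable constant.
\end{theorem}

\section{Preliminaries}

\subsection{Irrationality measure}

For $\xi\in\Q_2$, the \emph{irrationality measure} $\mu(\xi)$ is the supremum of the exponents $\mu$ for which
$0<|\xi-A/B|_2<\max\{|A|,B\}^{-\mu}$ has infinitely many solutions $(A,B)\in\Z\times\Z_{>0}$.

The letter $v$ denotes either $\infty$ or a prime $p$, and $\CC_\infty=\CC$.
On $\CC_p$ we write $|z|_p=p^{-v_p(z)}$ with $v_p(p)=1$.
For a polynomial $P$, let $\|P\|_v$ be the largest absolute value of its coefficients and $v_p(P)$ the smallest of their valuations.
We put $x_+=\max\{x,0\}$.

\subsection{Volkenborn integrals and $2$-adic zeta values}

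The Volkenborn integral
\[
\int_{\Z_2}f(u)\,\d u=\lim_{e\to\infty}\frac1{2^e}\sum_{c=0}^{2^e-1}f(c)
\]
exists for every $f\in\CC_2(u)$ without poles in $\Z_2$.
We need three standard properties (see \cite[Chap.~5]{Rob2000}).
For positive integers $k$ and $e$,
\begin{align}
\int_{\Z_2}f(u+k)\,\d u&=\int_{\Z_2}f(u)\,\d u+\sum_{c=0}^{k-1}f'(c),\label{eq:shift}\\
\int_{\Z_2}f(u)\,\d u&=\frac1{2^e}\sum_{c=0}^{2^e-1}\int_{\Z_2}f(c+2^eu)\,\d u.\label{eq:split}
\end{align}
A power series whose coefficients $b_i\in\CC_2$ tend to $0$ may be integrated termwise. The integral of $u^i$ is the $i$th Bernoulli number, so
\begin{equation}\label{eq:series}
\bigg|\int_{\Z_2}\sum_{i\ge0}b_iu^i\,\d u\bigg|_2\le2\max_i|b_i|_2.
\end{equation}

As in \cite{LSZ2025}, we set $\zeta_2(s)=L_2(s,\omega^{1-s})$ for integers $s\ge2$, where $L_2$ is the Kubota--Leopoldt $L$-function and $\omega$ is the Teichm\"uller character.
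Then $\zeta_2(s)=0$ for even $s$, and \cite[Lemma~2.8]{LSZ2025} says that
\begin{equation}\label{eq:zeta}
\int_{\Z_2}\frac{\d u}{(2u+1)^{s-1}}=2(s-1)\zeta_2(s).
\end{equation}

\subsection{Systems of charges}

Consider finitely many points $z_\alpha\in\CC_v$, not necessarily distinct, carrying integer charges $q_\alpha$. Put
\[
\cE=\prod_{\alpha<\beta}(z_\alpha-z_\beta)^{q_\alpha q_\beta}.
\]

\begin{lemma}\label{lem:energy}
\begin{enumerate}
\item[\textup{(a)}] Let $v=\infty$. Suppose that $\sum q_\alpha=0$, and that $|z_\alpha-z_\beta|\ge1/2$ whenever $q_\alpha q_\beta<0$. Then $\log|\cE|\le\log2\cdot\sum q_\alpha^2$.
\item[\textup{(b)}] Let $v=p$ and $S>0$. Suppose that $v_p(z_\alpha)\ge0$ for all $\alpha$, and that $v_p(z_\alpha-z_\beta)\le S$ whenever $q_\alpha q_\beta<0$.
For $\eta>0$, group the points into the classes of the equivalence relation $v_p(z-z')\ge\eta$, and let $I(\eta)\ge0$ be the sum of the squares of the total charges of these classes. Then
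\[
v_p(\cE)\ge\frac12\int_0^SI(\eta)\,\d\eta-\frac S2\sum q_\alpha^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\omega_\alpha$ be the uniform probability measure on the circle $|z-z_\alpha|=1/4$, and let $J_{\alpha\beta}=\iint\log|z-z'|\,\d\omega_\alpha(z)\,\d\omega_\beta(z')$.
Since $\int\log|z-z'|\,\d\omega_\alpha(z)=\log\max\{|z'-z_\alpha|,1/4\}$, we have $J_{\alpha\alpha}=-\log4$ and $J_{\alpha\beta}\ge\log|z_\alpha-z_\beta|$, with equality when $|z_\alpha-z_\beta|\ge1/2$. Hence
\[
2\log|\cE|-\log4\cdot\sum q_\alpha^2\le\sum_{\alpha,\beta}q_\alpha q_\beta J_{\alpha\beta}.
\]
The right-hand side is at most $0$, because $\iint\log|z-z'|\,\d\omega\,\d\omega\le0$ for every compactly supported signed measure $\omega$ of mass zero and finite energy \cite[Lemma~I.1.8]{ST1997}.

(b) By the hypothesis,
\[
2v_p(\cE)+S\sum q_\alpha^2\ge\sum_{\alpha,\beta}q_\alpha q_\beta\min\{v_p(z_\alpha-z_\beta),S\}=\int_0^SI(\eta)\,\d\eta.\qedhere
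\]
\end{proof}

\section{Rational functions and determinants}

We treat both zeta values together. Fix
\[
w\in\{3,5\},\qquad\xi=\zeta_2(w+2),
\]
and
\[
(N_1,N_2,N_3,N_4)=(33,31,29,27),\qquad(M_1,M_2,M_3,M_4)=(14,12,10,8).
\]
Throughout, $n\ge2$ is an integer. All implied constants are effective and, before Section~\ref{sec:proof}, absolute.

For even $k\ne0$ and odd $x$, put
\[
r(k)=\#\{i:|k|\le2N_in\},\qquad m(x)=\#\{j:|x|\le2M_jn\},
\]
and let $r(0)=0$. Define $\sigma\colon\Z\to\Z$ to be $r$ on the even integers and $-m$ on the odd ones.

\begin{definition}
Let
\[
U(t)=\prod_{x\text{ odd}}(t-x)^{m(x)},\qquad V(t)=\prod_{k\text{ even}}(t-k)^{r(k)},\qquad R_n(t)=\frac{2t\,U(t)}{V(t)}.
\]
\end{definition}

The polynomials $U$ and $V$ are even, of degrees $88n$ and $240n$. Thus $R_n$ is odd, of degree $1-152n$.
Up to an affine change of variable and boundedly many linear factors, the functions in \cite{LSZ2025} correspond to eight equal parameters $N_i$, $M_j$.

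For even $k\ne0$, define
\[
G_k(t)=\sgn(k)\sum_x\frac1{(t-x)^w}-\binom{w+1}2X(t-k)^2,
\]
where $x$ runs through the odd integers between $0$ and $k$. Since $w$ is odd, $G_{-k}(t)=G_k(-t)$. So for an odd rational function $f$ we have
\begin{equation}\label{eq:sym}
\Res_{t=-k}fG_{-k}=\Res_{t=k}fG_k.
\end{equation}

\begin{definition}
For $f\in R_n(t)\,\CC_v[t^2]$, put
\[
\cL_X(f)=\sum_{k>0\text{ even}}\ \Res_{t=k}fG_k=:\cL_0(f)+X\cL'(f).
\]
For $0\le h\le38n$, put
\[
\Delta_{n,h}(X)=\det\big(\cL_X(t^{2i+2j}R_n)\big)_{0\le i,j<h}\in\Q[X],\qquad D_{n,h}(X)=\Pi_n\Delta_{n,h}(X),
\]
where $\Delta_{n,0}=1$ and
\[
\Pi_n=\prod_{\substack{k,l\in\Z\\k<l}}(l-k)^{\sigma(k)\sigma(l)/4}.
\]
\end{definition}

Here $\Pi_n^4$ is a positive rational number, and we fix a fourth root of it in each $\CC_v$.
Clearly $\deg D_{n,h}\le h$.
All the functions that occur in the determinants lie in the space
\[
\mathcal V=\{f\in R_n(t)\,\CC_v[t^2]:\deg f\le-3\}.
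\]
The next lemma is a variant of \cite[Lemma~3.3]{LSZ2025}.

\begin{lemma}\label{lem:integral}
For $v=2$ and $f\in\mathcal V$,
\[
\cL_\xi(f)=\frac1{4\,(w-1)!}\int_{\Z_2}f^{(w-2)}(2u+1)\,\d u.
\]
\end{lemma}

\begin{proof}
As $f$ is odd and $\deg f\le-3$, we can write
\[
f(t)=\sum_{k>0\text{ even}}\ \sum_{i=1}^4c_{i,k}\bigg(\frac1{(t-k)^i}+\frac{(-1)^{i-1}}{(t+k)^i}\bigg),\qquad\sum_kc_{1,k}=0.
\]
Let $g(t)=(t\mp k)^{-i}$ and $s=i+w-1$. Equations \eqref{eq:shift} and \eqref{eq:zeta} give
\[
\frac1{2\,(w-1)!}\int_{\Z_2}g^{(w-2)}(2u+1)\,\d u=\binom{s-1}{i-1}\bigg((\mp1)^{i-1}\sum_{\substack{0<x<k\\x\text{ odd}}}\frac1{x^s}-\zeta_2(s)\bigg).
\]
For even $i$ we have $\zeta_2(s)=0$. The right-hand side in the lemma therefore equals
\[
\sum_{k,i}c_{i,k}(-1)^{i-1}\binom{i+w-2}{i-1}\sum_{\substack{0<x<k\\x\text{ odd}}}\frac1{x^{i+w-1}}
-\zeta_2(w)\sum_kc_{1,k}-\binom{w+1}2\xi\sum_kc_{3,k}.
\]
The middle term vanishes. In what remains, the factor of $c_{i,k}$ is the coefficient of $(t-k)^{i-1}$ in the Taylor series of $G_k$ with $X=\xi$, as one sees on replacing $x$ by $k-x$.
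\end{proof}

From now on we are mainly interested in the range
\begin{equation}\label{eq:range}
38n-7\le h\le38n.
\end{equation}
Define
\[
\Psi(t_1,\dots,t_h)=\Pi_n\prod_{i<j}(t_i^2-t_j^2)^2\prod_iR_n(t_i).
\]
Place the charge $2$ at each of the $2h$ points $\pm t_i$, and the charge $-\sigma(k)$ at each integer $k$ with $\sigma(k)\ne0$.
The negative charges sit exactly at the poles of $R_n$.
Comparing the factors, we find for this system and for $h$ as in \eqref{eq:range} that
\begin{equation}\label{eq:charges}
\Psi^4=\pm\cE,\qquad\sum q_\alpha=4h-152n=O(1),\qquad\sum q_\alpha^2=O(n).
\end{equation}

\begin{lemma}\label{lem:Heine}
Let $h$ satisfy \eqref{eq:range} and let $X_0\in\CC_v$. Suppose that the sets $\cT,\cT'\subset\CC_v$ contain no pole of $R_n$, and that
\[
|\cL_{X_0}(f)|_v\le n^{O(1)}\sup_{\cT}|f|_v,\qquad|\cL'(f)|_v\le n^{O(1)}\sup_{\cT'}|f|_v\qquad(f\in\mathcal V).
\]
Then the coefficient of $(X-X_0)^j$ in $D_{n,h}$ has absolute value at most $e^{O(n\log n)}\sup|\Psi|_v$, the supremum being taken over $t_1,\dots,t_j\in\cT'$ and $t_{j+1},\dots,t_h\in\cT$.
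\end{lemma}

\begin{proof}
We have $\Psi\in\mathcal V^{\otimes h}$. Expanding the square of the Vandermonde determinant gives Heine's formula $D_{n,h}=\cL_X^{\otimes h}(\Psi)/h!$.
Since $\Psi$ is symmetric and $\cL_X=\cL_{X_0}+(X-X_0)\cL'$, the coefficient in question is
\[
\frac1{j!\,(h-j)!}\big((\cL')^{\otimes j}\otimes\cL_{X_0}^{\otimes(h-j)}\big)(\Psi).
\]
Apply the hypotheses to one variable after another, and note that $|j!\,(h-j)!|_v\ge1/h!$.
\end{proof}

For a prime $p$, let $S_p$ be the least integer with $p^{S_p}>132n$. Put $\varrho_p=p^{-S_p}$, $\varrho_\infty=1/2$ and
\[
\cT_v=\{t\in\CC_v:|t-k|_v=\varrho_v\text{ for some even }k\text{ with }0<k\le66n\}.
\]
Distinct integers in $[-66n,66n]$ are at $v$-adic distance greater than $\varrho_v$.
If $v=\infty$ or $v=p\le132n$, then $\varrho_v\ge(132n)^{-2}$, and Cauchy's inequality for Laurent coefficients (complex or $p$-adic) gives
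\begin{equation}\label{eq:Cauchy}
\max\{|\cL_0(f)|_v,|\cL'(f)|_v\}\le n^{O(1)}\sup_{\cT_v}|f|_v\qquad(f\in\mathcal V).
\end{equation}

\section{A difference equation and non-vanishing}

It is immediate from the definition that
\begin{equation}\label{eq:diff}
G_{k+2}(t+2)-G_k(t)=\frac1{(t+1)^w}\qquad\text{for even }k\notin\{0,-2\},
\end{equation}
whatever the value of $X$. This allows a difference analogue of the classical Wronskian argument.

\begin{lemma}\label{lem:nonzero}
For every $n\ge2$ and every $X_0\in\Q$, there is an $h$ in the range \eqref{eq:range} with $\Delta_{n,h}(X_0)\ne0$.
\end{lemma}

\begin{proof}
Put $X=X_0$ everywhere and write $\cL=\cL_{X_0}$.
Let $g\le38n$ be the largest index with $\Delta_{n,g}\ne0$, and assume that $g\le38n-8$.
As $\Delta_{n,g}\ne0$, there is a monic even polynomial $P(t)$ of degree $2g$ with $\cL(t^{2j}PR_n)=0$ for $0\le j<g$. We claim that
\begin{equation}\label{eq:orth}
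\cL(t^{2j}PR_n)=0\qquad\text{for }0\le j<38n.
\end{equation}
Otherwise take the least $j<38n$ with $\gamma:=\cL(t^{2j}PR_n)\ne0$, and compute $\Delta_{n,j+1}$ in the basis
\[
1,\ t^2,\ \dots,\ t^{2g-2},\ P,\ t^2P,\ \dots,\ t^{2(j-g)}P.
\]
The matrix splits into two diagonal blocks. The second is anti-triangular, with $\gamma$ on the anti-diagonal.
So $\Delta_{n,j+1}=\pm\gamma^{j+1-g}\Delta_{n,g}\ne0$, against the choice of $g$.

Let $C=PU$, so that $\deg C\le164n-16$.
Let $F$ be the unique polynomial of degree less than $240n$ such that $F-CG_k$ vanishes to order at least $r(k)$ at $k$, for each even $k\ne0$.
By uniqueness, $F$ is even.
By \eqref{eq:sym}, the sum of all finite residues of $t^{2j+1}F/V$ is $\cL(t^{2j}PR_n)$.
Hence \eqref{eq:orth} says that the coefficients of $t^{-2},t^{-4},\dots,t^{-76n}$ in the expansion of $F/V$ at infinity vanish, that is,
\[
\deg F\le164n-2.
\]

Now consider the polynomial
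\[
W(t)=(t+1)^w\big(F(t+2)C(t)-F(t)C(t+2)\big)-C(t)C(t+2).
\]
Its degree is at most $w+328n-18\le328n-13$.
By \eqref{eq:diff}, it vanishes to order at least $\min\{r(k),r(k+2)\}$ at each even $k$.
Each of its terms is divisible by $U(t)$ or by $U(t+2)$, so it also vanishes to order at least $\min\{m(x),m(x+2)\}$ at each odd $x$.
These orders add up to
\[
\sum_{i=1}^42(N_in-1)+\sum_{j=1}^4(2M_jn-1)=328n-12.
\]
Therefore $W=0$, and the rational function $Y=F/C$ satisfies $Y(t+2)-Y(t)=(t+1)^{-w}$.
Sum the coefficients of $(t-x)^{-w}$ in the partial fractions of both sides over all odd $x$.
The result is $0$ on the left and $1$ on the right, a contradiction.
\end{proof}

\section{Arithmetic properties}

In this section and the next, $h$ satisfies \eqref{eq:range} and $D=D_{n,h}$.
Here we bound the denominators of $D$ at the odd primes. For small primes a crude estimate is enough.

\begin{lemma}\label{lem:small}
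We have $\log\|D\|_p\le O(n\log n)$ for $p\le132n$, and $\|D\|_p\le1$ for $p>132n$.
\end{lemma}

\begin{proof}
Let $p\le132n$. By \eqref{eq:charges} and Lemma~\ref{lem:energy}\,(b) with $S=S_p$, we have $v_p(\Psi)\ge-O(nS_p)$ on $\cT_p^h$.
As $S_p\log p=O(\log n)$, the claim follows from \eqref{eq:Cauchy} and Lemma~\ref{lem:Heine} with $X_0=0$.
If $p>132n$, the differences of distinct integers in $[-66n,66n]$ are $p$-adic units. Then $\Pi_n$ is a unit and all entries of the determinant lie in $\Z_p[X]$.
\end{proof}

Now let $\sqrt{132n}<p\le132n$.
The odd integers $a$ with $0<a<p$ represent the non-zero classes modulo $p$ up to sign; all sums over $a$ below run through this set. Put
\[
\nu_a=\sum_{j\in\Z}\sigma(a+jp),\qquad\kappa_a=\sum_{j\in\Z}\sigma(a+jp)^2,\qquad e_a=\sum_{\substack{j\text{ odd}\\j\ne-1}}r(a+jp).
\]
Thus $e_a$ counts, with multiplicity, the poles of $R_n$ in the class of $a$ other than $a-p$.
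For $P\in\Z_p[u]$, define
\[
\Lambda_a(P)=\sum_{j\text{ odd}}\ \Res_{t=a+jp}P(t^2)R_n(t)G_{a+jp}(t),
\qquad
\mathbf K_a=\big(\Lambda_a((u-a^2)^{i+j})\big)_{0\le i,j<e_a}.
\]
For $0\le d\le e_a$, let $c_a(d)$ be the maximum of $-v_p$ over the minors of order $d$ of $\mathbf K_a$, with $c_a(0)=0$.

\begin{lemma}\label{lem:local}
We have
\begin{equation}\label{eq:minor}
c_a(d)\le d(\nu_a+w-d),
\end{equation}
and, for every real $\ell\ge0$,
\begin{equation}\label{eq:master}
-v_p(D)\le38\ell n+\sum_a\bigg(\max_{0\le d\le e_a}\big(c_a(d)-\ell d\big)-\frac{\nu_a^2-\kappa_a}4\bigg)+O\Big(\frac{n^2}{p^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Substitute $t=a+py$. Then $\d t=p\,\d y$, $\;t^2-a^2=py(2a+py)$ and
\begin{equation}\label{eq:localR}
R_n(a+py)=p^{-\nu_a}\,\Omega(py)\prod_{j\in\Z}(y-j)^{-\sigma(a+jp)},\qquad\Omega(z)\in\Z_p[[z]].
\end{equation}
Since $p^2>132n$, the integers $j$ with $|a+jp|\le66n$ are distinct modulo $p$.
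Hence, at each pole $y=j$, the Laurent series of $p^{\nu_a}R_n(a+py)$ and of $p^wG_{a+jp}(a+py)$ have coefficients in $\Z_p[X]$. It follows that
\begin{equation}\label{eq:entry}
v_p\big(\Lambda_a((u-a^2)^i)\big)\ge i+1-\nu_a-w.
\end{equation}
The row and column indices of a minor of order $d$ add up to at least $d(d-1)$, and \eqref{eq:minor} follows.

Consider the monic polynomial
\[
Q_a(u)=\prod_{\substack{j\text{ odd}\\j\ne-1}}\big(u-(a+jp)^2\big)^{r(a+jp)}
\]
of degree $e_a$. If $P\in Q_a\Z_p[u]$, then only the residue at $t=a-p$ contributes to $\Lambda_a(P)$, and the Laurent series of $P(t^2)R_n(t)$ at that point has coefficients in $\Z_p$.
The series of $G_{a-p}$ has coefficients in $\Z_p[X]$, because no integer strictly between $a-p$ and $0$ is congruent to $a$.
So $\Lambda_a(P)\in\Z_p[X]$.
Reducing $1,u,\dots,u^{h-1}$ modulo $Q_a$, we obtain
\[
\big(\Lambda_a(u^{i+j})\big)_{0\le i,j<h}=\mathbf Z_a+\mathbf\Gamma_a^{\top}\mathbf K_a\mathbf\Gamma_a,
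\]
where $\mathbf Z_a$ has entries in $\Z_p[X]$ and $\mathbf\Gamma_a$ is an $e_a\times h$ matrix over $\Z_p$.

By \eqref{eq:sym}, the value $\cL_X(P(t^2)R_n)$ is the sum of all $\Lambda_a(P)$ and of the residues at the positive poles $k$ divisible by $p$.
These last residues vanish when $P$ is divisible by the product of the corresponding factors $(u-k^2)^{r(k)}$.
They therefore contribute a matrix $\mathbf\Gamma_0^{\top}\mathbf K_0\mathbf\Gamma_0$, with $\mathbf\Gamma_0$ over $\Z_p$ and $\mathbf K_0$ of size $O(n/p)$.
The substitution $t=py$ shows that the entries of $\mathbf K_0$ have valuation at least $-O(n/p)$.

Altogether $\Delta_{n,h}=\det(\mathbf Z+\mathbf\Gamma^{\top}\mathbf K\mathbf\Gamma)$, where $\mathbf Z$ and $\mathbf\Gamma$ have entries in $\Z_p[X]$, and $\mathbf K$ is block diagonal with blocks $\mathbf K_0$ and $\mathbf K_a$.
By multilinearity and the Laplace and Cauchy--Binet formulae, this is a $\Z_p[X]$-linear combination of minors of $\mathbf K$ of order at most $h$.
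A non-zero minor of $\mathbf K$ is a product of minors of the blocks. Therefore
\[
-v_p(\Delta_{n,h})\le\max\Big\{\sum_ac_a(d_a):0\le d_a\le e_a,\ \sum_ad_a\le38n\Big\}+O\Big(\frac{n^2}{p^2}\Big).
\]
We may add $\ell(38n-\sum d_a)\ge0$ inside the maximum and then drop the condition on $\sum d_a$.
Finally, no difference $l-k$ occurring in $\Pi_n$ is divisible by $p^2$, so
\[
v_p(\Pi_n)=\frac14\sum_{\substack{k<l\\p\mid l-k}}\sigma(k)\sigma(l)=\sum_a\frac{\nu_a^2-\kappa_a}4+O\Big(\frac{n^2}{p^2}\Big).
\]
This proves \eqref{eq:master}.
\end{proof}

We choose $\ell$ according to the size of $p$.

\begin{lemma}\label{lem:medium}
For $\sqrt{132n}<p\le30n$, we have $-v_p(D)\le(38w+154)n+O(n^2/p^2)$.
\end{lemma}

\begin{proof}
Take $\ell=w$ in \eqref{eq:master}. By \eqref{eq:minor}, $c_a(d)-wd\le d(\nu_a-d)\le\nu_a^2/4$. Moreover,
\[
\sum_a\kappa_a\le\sum_{k>0}\sigma(k)^2=n\sum_{i=1}^4(2i-1)(N_i+M_i)=616n.\qedhere
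\]
\end{proof}

For $\tau\ge30$, define
\begin{alignat*}{2}
E_1(\tau)&=\sum_i\Big(N_i-\frac\tau2\Big)_+,&\qquad E_2(\tau)&=\sum_{i,j}(N_i+N_j-\tau)_+,\\
E_3(\tau)&=\sum_{i,j}(N_i+N_j-2\tau)_+,&\qquad E_4(\tau)&=\sum_{i,j}\Big(M_j-\Big|N_i-\frac\tau2\Big|\Big)_+,
\end{alignat*}
where $i$ and $j$ run independently from $1$ to $4$, and
\[
\varphi(\tau)=wE_1(\tau)+\frac{E_2(\tau)-E_3(\tau)}4+\frac{E_4(\tau)}2-(w-1)(41-\tau)_+.
\]

\begin{lemma}\label{lem:large}
For $30n<p\le132n$, we have $-v_p(D)\le n\varphi(p/n)+O(1)$.
\end{lemma}

\begin{proof}
Write $p=\tau n$. In \eqref{eq:master} take $\ell=(w-1)/2$ if $\tau\le41$, and $\ell=0$ otherwise.
In the class of $a$, the function $\sigma$ vanishes except possibly at $a$, $a-p$, $a+p$ and $a-3p$. Abbreviate
\[
m=m(a),\qquad r_0=r(p-a),\qquad r_1=r(p+a),\qquad r_2=r(3p-a),
\]
so that $e_a=r_1+r_2$ and $\nu_a=r_0+e_a-m$.

First we check that $e_a\le r_0$. If $r_2=0$, this holds because $r$ is non-increasing on the positive even integers.
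If $r_2>0$, then $p-a<6n$ and $r_0=4$.
As $N_i+N_{5-i}=60$ and $4p>120n$, the inequalities $p+a\le2N_in$ and $3p-a\le2N_{5-i}n$ never hold together; hence $r_1+r_2\le4$.

Next we claim that
\begin{equation}\label{eq:claim}
c_a(d)-\ell d\le e_a(r_0-m+w-\ell)\qquad\text{for }0\le d\le e_a.
\end{equation}
By \eqref{eq:minor}, the left-hand side is at most $g(d):=d(\nu_a+w-\ell-d)$, while the right-hand side is $g(e_a)$. For $1\le d\le e_a$,
\[
g(d)-g(d-1)\ge(r_0-e_a)+(4-m)+(w-3-\ell).
\]
This proves \eqref{eq:claim} unless $w=3$, $\ell=1$, $m=4$ and $e_a=r_0$.

In the remaining case $a\le16n$ and $30n<p\le41n$. So $r_2=0$, $r_0=r_1=4$ and $\nu_a=4$, and the values $g(0),\dots,g(4)$ are $0,5,8,9,8$.
It is thus enough to show that $c_a(3)\le11$.
By \eqref{eq:entry}, every minor of order $3$ of $\mathbf K_a$ other than the leading principal one has valuation at least $-11$.
By \eqref{eq:localR},
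\[
p^{6-i}\Lambda_a\big((u-a^2)^i\big)\equiv\Omega(0)(2a)^i\Res_{y=1}\frac{y^{i+1}}{(y^2-1)^4}\mod p\Z_p[X].
\]
For $i=0,2,4$ the function on the right is odd and of degree at most $-3$. Its residues at $1$ and $-1$ are then equal and have sum $0$, so they vanish.
A $3\times3$ Hankel matrix whose entries of index $0$, $2$ and $4$ are zero is singular.
Hence the leading principal minor also has valuation at least $-11$, and \eqref{eq:claim} is proved.

Since $\nu_a^2-\kappa_a=2(r_0e_a+r_1r_2-mr_0-me_a)$ and $e_a\ge r_1$, inequalities \eqref{eq:master} and \eqref{eq:claim} give
\begin{equation}\label{eq:sum}
-v_p(D)\le38\ell n+\sum_a\bigg((w-\ell)e_a+\frac{r_0e_a-r_1r_2+m(r_0-r_1)}2\bigg)+O(1).
\end{equation}
Each sum here counts integers of a given parity in a bounded number of intervals. Up to errors $O(1)$, we have
\begin{align*}
\sum_ae_a&=\sum_{k>p,\ k\text{ even}}r(k)=nE_1(\tau),\\
\sum_ar_0e_a&=\frac12\sum_{k\in2\Z}r(k)r(k+2p)=\frac n2E_2(\tau),\\
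\sum_ar_1r_2&=\frac12\sum_{k\in2\Z}r(k)r(k+4p)=\frac n2E_3(\tau),\\
\sum_am(r_0-r_1)&=\sum_{i,j}\#\{a\text{ odd}:|2N_in-p|\le a\le2M_jn\}=nE_4(\tau).
\end{align*}
For $\tau\le41$ we have $E_1(\tau)=120-2\tau$. So $\ell(38-E_1(\tau))=-(w-1)(41-\tau)_+$ for all $\tau>30$, and \eqref{eq:sum} is the stated bound.
\end{proof}

\begin{lemma}\label{lem:den}
Put $\beta=14508$ if $w=3$, and $\beta=18507$ if $w=5$. Then
\[
\sum_{p>2}\log\|D\|_p\le\beta n^2+o(n^2)\quad\text{as }n\to\infty,
\]
with an effective error term.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:small}, the primes $p\le\sqrt{132n}$ contribute at most $O(n^{3/2}\log n)$ and the primes $p>132n$ at most $0$.
The error terms in Lemmas \ref{lem:medium} and \ref{lem:large} contribute $O(n^{3/2}\log n)$.
By the prime number theorem, the main terms contribute $n^2$ times
\[
30(38w+154)+\int_{30}^{132}\varphi(\tau)\,\d\tau+o(1).
\]
The sums $N_i+N_j$ take the values $54,56,\dots,66$ with multiplicities $1,2,3,4,3,2,1$. Integrating over $[30,132]$, we find
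\begin{alignat*}{2}
\int E_1&=\sum_i(N_i-15)^2=920,&\qquad\int E_2&=\frac12\sum_{i,j}(N_i+N_j-30)^2=7280,\\
\int E_3&=\frac14\sum_{i,j}(N_i+N_j-60)_+^2=20,&\qquad\int E_4&=8\sum_jM_j^2-4=4028.
\end{alignat*}
The correction $-4$ comes from the term with $N_i=27$ and $M_j=14$, the only one whose support extends below $30$.
Also $\int(41-\tau)_+\,\d\tau=121/2$. The total is
\[
30(38w+154)+920w+1815+2014-\frac{121(w-1)}2=\beta.\qedhere
\]
\end{proof}

\section{Asymptotic estimates}

\begin{lemma}\label{lem:arch}
We have $\log\|D\|_\infty\le O(n\log n)$.
\end{lemma}

\begin{proof}
Let $t_1,\dots,t_h\in\cT_\infty$. In the system \eqref{eq:charges}, opposite charges are at distance at least $1/2$.
Make the system neutral by adding the bounded charge $152n-4h$ at the point $100n$; this changes $|\cE|$ by a factor $e^{O(n\log n)}$.
Lemma~\ref{lem:energy}\,(a) now gives $|\Psi|\le e^{O(n\log n)}$.
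We conclude by \eqref{eq:Cauchy} and Lemma~\ref{lem:Heine} with $X_0=0$.
\end{proof}

\begin{lemma}\label{lem:2adic}
Write $D(X)=\sum_{j=0}^h\delta_j(X-\xi)^j$ in $\CC_2[X]$. Then
\[
v_2(\delta_j)\ge8(60n-j)^2-O(n\log n)\qquad\text{for }0\le j\le h.
\]
\end{lemma}

\begin{proof}
Let $S=S_2$ and
\[
\cT=\{t\in\CC_2:v_2(t-x)=S\text{ for some odd integer }x\}.
\]
A function $f\in\mathcal V$ has poles only at even integers.
So for odd $x$ we have $f(x+2^Su)=\sum_ib_iu^i$, where $b_i\to0$ and, by Cauchy's inequality, $|b_i|_2\le\sup_{\cT}|f|_2$.
Differentiating $w-2$ times and using \eqref{eq:series}, we get
\[
\bigg|\int_{\Z_2}f^{(w-2)}(x+2^Su)\,\d u\bigg|_2\le2^{1+(w-2)S}\sup_{\cT}|f|_2.
\]
Lemma~\ref{lem:integral} and \eqref{eq:split} with $e=S-1$ then show that $|\cL_\xi(f)|_2\le n^{O(1)}\sup_{\cT}|f|_2$.
By \eqref{eq:Cauchy} and Lemma~\ref{lem:Heine} with $X_0=\xi$, it remains to bound $v_2(\Psi)$ for $t_1,\dots,t_j\in\cT_2$ and $t_{j+1},\dots,t_h\in\cT$.

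The system \eqref{eq:charges} then satisfies the hypotheses of Lemma~\ref{lem:energy}\,(b), and each of its points is within $2^{-S}$ of an integer.
The total charges near the even and near the odd integers are
\[
q_{\mathrm{even}}=4j-240n=-4(60n-j),\qquad q_{\mathrm{odd}}=4(h-j)+88n=4(60n-j)+O(1).
\]
Let $i\in\{1,\dots,S\}$ and $i-1<\eta\le i$.
The classes in Lemma~\ref{lem:energy}\,(b) correspond to residue classes modulo $2^i$, of which $2^{i-1}$ are even and $2^{i-1}$ are odd.
By the Cauchy--Schwarz inequality, $I(\eta)\ge2^{1-i}(q_{\mathrm{even}}^2+q_{\mathrm{odd}}^2)$. As $2^S>132n$, we obtain
\[
4v_2(\Psi)\ge(1-2^{-S})(q_{\mathrm{even}}^2+q_{\mathrm{odd}}^2)-O(nS)\ge32(60n-j)^2-O(n\log n).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
Put $\lambda=8\log2$ and $\theta=\sqrt{\beta/\lambda}$, with $\beta$ as in Lemma~\ref{lem:den}.
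Then $\theta=51.1500\dots$ for $w=3$, and $\theta=57.7710\dots$ for $w=5$.
Fix $\mu>38/(60-\theta)$, and suppose that $(A,B)\in\Z\times\Z_{>0}$ satisfies
\[
\Big|\xi-\frac AB\Big|_2\le H^{-\mu},\qquad H=\max\{|A|,B\}.
\]
We show that $H$ is effectively bounded in terms of $\mu$. Assume that $H$ is large, and set
\[
n=\Big\lfloor\frac{\mu\log H}{2\lambda\theta}\Big\rfloor.
\]
By Lemma~\ref{lem:nonzero}, there is an $h$ in the range \eqref{eq:range} such that $Z:=B^hD_{n,h}(A/B)\ne0$.
Since $Z^4\in\Q$, the product formula gives $\sum_v\log|Z|_v=0$.

By Lemmas \ref{lem:den} and \ref{lem:arch},
\[
\sum_{v\ne2}\log|Z|_v\le38n\log H+\beta n^2+o(n^2)=\lambda\Big(\frac{76\theta}\mu+\theta^2\Big)n^2+o(n^2).
\]
At the prime $2$ we have $|B|_2\le1$ and $|\xi-A/B|_2\le e^{-2\lambda\theta n}$, so Lemma~\ref{lem:2adic} yields
\[
\log|Z|_2\le-\lambda\min_j\big((60n-j)^2+2\theta nj\big)+O(n\log n)\le-\lambda(120\theta-\theta^2)n^2+O(n\log n).
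\]
Adding the two estimates and dividing by $2\lambda\theta n^2$, we arrive at
\[
0\le\frac{38}\mu-(60-\theta)+o(1).
\]
By the choice of $\mu$, this fails once $n$ exceeds an effectively computable constant.
Hence $H$ is effectively bounded, and $\mu(\xi)\le38/(60-\theta)$.
\end{proof}

\section{Final remarks}

The fraction $A/B$ above need not be reduced and may be equal to $\xi$.
So the proof does not assume the known irrationality of $\zeta_2(5)$ and $\zeta_2(7)$, and recovers it.

The parameters $N_i$ and $M_j$ were taken small enough for every computation to be done by hand, and we do not claim that they are optimal.
There is also some slack at the odd primes. For example, the inequality $d(\nu_a-d)\le\nu_a^2/4$ in Lemma~\ref{lem:medium} is strict whenever $\nu_a$ is odd.
We expect such refinements to change the bound for $\zeta_2(5)$ only slightly.

Theorem~\ref{main} falls short of the expected equality $\mu(\zeta_2(5))=2$.
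Our estimates are also too weak to show that $\zeta_2(5)$ is not a quadratic irrational.
The natural way to strengthen them would be to allow poles of order greater than $4$ in $R_n$.
However, Lemma~\ref{lem:integral} would then produce linear forms that involve $\zeta_2(7)$ together with $\zeta_2(5)$.

\end{document}
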